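\documentclass[letterpaper,11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newcommand{\bra}[1]{\langle #1|}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\norm}[1]{\left\lVert #1\right\rVert}
\newcommand{\tnorm}[1]{\norm{#1}_{\mathrm{tr}}}
\newcommand{\dnorm}[1]{\norm{#1}_{\diamond}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\QIP}{\textup{QIP}}
\newcommand{\QCD}{\textup{\textsf{QCD}}}
\newcommand{\Pinit}{\Pi_{\mathrm{init}}}
\newcommand{\Pacc}{\Pi_{\mathrm{acc}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{proto}[theorem]{Protocol}
\newtheorem*{problem}{Problem}

\begin{document}

\title{\bf\Large A direct proof of the hardness of distinguishing\\
mixed-state quantum computations}
\author{Claude}
\date{Autonomous unpublished manuscript}
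\maketitle

\begin{abstract}
Rosgen and Watrous proved that it is \QIP-complete to decide whether two
mixed-state quantum circuits are almost identical or almost perfectly
distinguishable.
Their proof, like its later refinements, rests on the theorem that quantum
interactive proofs can be parallelized to three messages with small error.
We give a short proof that starts from the definition of \QIP.
The verifier is made to run in a loop, and the two circuits are Hadamard tests
of one step of the loop, with opposite signs.
A good prover yields a nearly stationary state, which reveals the sign, and a
measurement that reveals the sign yields a move that a prover can repeat in
every round.
No parallelization, perfect completeness, parallel repetition, or fidelity is
used, and only the XOR step of polarization remains.
\end{abstract}

\section{Introduction}

A quantum circuit that may discard qubits can describe any process built from
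local interactions, including noisy ones~\cite{AKN98}.
It is natural to ask how hard it is to tell whether two such circuits do the
same thing.
Rosgen and Watrous~\cite{RW05} showed that this problem is complete for \QIP,
the class of promise problems with quantum interactive proof systems, even when
the circuits are promised to be almost identical or almost perfectly
distinguishable.
This class is now known to equal PSPACE~\cite{JJUW11}.

The known route to this theorem is long, and much of it lies outside their
paper.
By three results of Kitaev and Watrous~\cite{KW00}, a proof system is given
perfect completeness, is parallelized to three messages, and has its error
reduced by parallel repetition.
Uhlmann's theorem turns the resulting system into an instance of Close Images,
a problem about the fidelity between the outputs of two circuits.
Close Images is then reduced to distinguishability, and the gap is widened by a
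three-stage polarization procedure.
Later accounts~\cite{Ros08,Ros09,VW16} also pass through Close Images.
The shortest variant we know avoids polarization by using a phase flip where
\cite{RW05} uses a decoherence gate, but it keeps all of the earlier steps.

In this paper we go from a verifier with any number of rounds to a pair of
circuits in a single construction.
We let the verifier run forward and backward forever, and write $T$ for one
step of this loop.
Our circuits have distance
\[
2\,\sup_{\psi,\,U}\ \re\,\bra{\psi}UT\ket{\psi},
\]
where $U$ ranges over the moves available to a prover.
This is close to $2$ only if $UT$ nearly fixes some state, in which case so
does a power of $UT$.
But a power of $UT$ is just an interaction with the prover who plays $U$ in
every round.
This observation is the entire soundness argument.
Apart from it we need a history state for completeness, ordinary sequential
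repetition, and a one-line XOR identity.
A three-message proof system for every problem in \QIP{} comes out as a
consequence.

Several of the ingredients are borrowed.
Encoding the question in the coherence of a control qubit is the idea of
Rosgen and Watrous, and Section~\ref{sec:problem} repeats their proof of
membership in \QIP.
The XOR identity is due to Sahai and Vadhan~\cite{SV03}, and was carried over to
channels in~\cite{RW05}.
Comparing consecutive snapshots of an interaction goes back to~\cite{KW00},
running the verifier backward appears in~\cite{KKMV09}, and Feynman--Kitaev
history states~\cite{KSV02} were applied to interactive protocols by
Ji~\cite{Ji17}.
Interactive tests for fixed points of channels are discussed in~\cite{RASW23}.
Cyclic clocks occur in two recent papers.
Grewal and Rudolph~\cite{GR26} make a history state the fixed point of a cyclic
operator in proving that QMA has perfect completeness, and Liu~\cite{Liu26}
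cycles through the rounds of the sum-check protocol in proving that PSPACE has
two-message quantum proofs.
What we believe to be new is the Hadamard test of an arbitrary looped verifier,
together with its analysis by powers of $UT$.

Section~\ref{sec:prelim} gives the background, with proofs of the two standard
lemmas we use.
Section~\ref{sec:problem} defines the problem and places it in \QIP.
Section~\ref{sec:hardness} proves hardness, and Section~\ref{sec:conclusion}
closes with some questions.

\section{Preliminaries}
\label{sec:prelim}

All Hilbert spaces are finite-dimensional, and a register is named by its
space.
We omit tensor factors of the identity from operators, and write $\norm{\cdot}$
for both the Euclidean norm and the operator norm.

\subsection{Mixed-state quantum circuits}
\label{sec:circuits}

As in~\cite{RW05}, circuits are built from a fixed finite universal set of gates
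with efficiently computable entries, including gates that create a qubit in
state $\ket{0}$ and that discard a qubit.
We identify a circuit with the channel (admissible operation) that it
implements.
In describing circuits we freely use other constant-size gates, such as inverses
and controlled versions of the basic ones.
By the Solovay--Kitaev theorem~\cite{KSV02}, such a circuit can be rewritten over
the fixed set, with error $\eta$ in the diamond norm, in time polynomial in its
size and $\log(1/\eta)$.

\subsection{Distance measures}

The trace norm $\tnorm{X}$ is the sum of the singular values of $X$.
The singular value decomposition gives
\begin{equation}\label{eq:trace}
\tnorm{X}=\max_{U\text{ unitary}}\re\tr(UX)
\qquad\text{and}\qquad
\tnorm{\ket{1}\bra{0}\otimes X+\ket{0}\bra{1}\otimes X^\dagger}=2\tnorm{X}.
\end{equation}
The diamond norm of a linear map $\Delta$ on operators is
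\[
\dnorm{\Delta}=\sup\bigl\{\tnorm{(\Delta\otimes I_{\mc P})(X)}:\tnorm{X}=1\bigr\},
\]
where the auxiliary space $\mc P$ is arbitrary.
Kitaev showed that the supremum is attained with $\mc P$ a copy of the input
space~\cite{KSV02}, so this agrees with the definition in~\cite{RW05}.

\begin{lemma}\label{lem:diamond}
(a) If $\Delta$ is a difference of two channels, the supremum may be restricted
to pure states $X=\ket{\psi}\bra{\psi}$.
(b) For all $\Delta$ and $\Delta'$ we have
$\dnorm{\Delta\otimes\Delta'}=\dnorm{\Delta}\dnorm{\Delta'}$.
\end{lemma}

\begin{proof}
For (a) we follow~\cite{RW05}.
Add a qubit to $\mc P$ and replace $X$ by
$\frac12(\ket{1}\bra{0}\otimes X+\ket{0}\bra{1}\otimes X^\dagger)$.
As $\Delta$ commutes with taking adjoints, \eqref{eq:trace} shows that the trace
norms of the input and output are unchanged.
The input is now Hermitian, so it is a convex combination of operators
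$\pm\ket{\psi}\bra{\psi}$, one of which does at least as well.
In (b), product inputs give ``$\geq$'', and the factorization
$\Delta\otimes\Delta'=(\Delta\otimes I)(I\otimes\Delta')$ gives ``$\leq$''.
\end{proof}

\subsection{Quantum interactive proof systems}

We use the standard unitary model~\cite{KW00,VW16}.
An $r$-round verifier is a list of unitary circuits $V_0,\ldots,V_{r-1}$ acting
on a private register $\mc V$ and a message register $\mc M$.
A prover consists of a private register $\mc P$, a unit vector
$\ket{\phi}\in\mc M\otimes\mc P$, and unitaries $P_0,\ldots,P_{r-2}$ on
$\mc M\otimes\mc P$.
The acceptance probability is
\begin{equation}\label{eq:accept}
\norm{\Pacc\,V_{r-1}P_{r-2}V_{r-2}\cdots P_0V_0\,\ket{0}_{\mc V}\ket{\phi}}^2,
\end{equation}
where $\Pacc$ projects the first qubit of $\mc V$ onto $\ket{1}$.
We write $\omega$ for the supremum of~\eqref{eq:accept} over all provers, and
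$\Pinit$ for the projection of $\mc V$ onto its all-zero state
$\ket{0}_{\mc V}$.
Appending rounds with $V_t=I$ does not change $\omega$.

A promise problem has a proof system with completeness $c$ and soundness $s$ if
from each instance one can compute, in polynomial time, a verifier with
$\omega\geq c$ for yes instances and $\omega\leq s$ for no instances.
The class \QIP{} is defined by $c=2/3$ and $s=1/3$.

\begin{lemma}\label{lem:repeat}
Given an $r$-round proof system with completeness $c$ and soundness $s<c$,
sequential repetition gives a $jr$-round system with completeness $1-\delta$
and soundness $\delta$, where $\delta=e^{-j(c-s)^2/2}$.
\end{lemma}

\begin{proof}
Run the system $j$ times in succession, each time with fresh private qubits,
and accept if at least $j(c+s)/2$ runs accept.
On a yes instance the prover plays the runs independently.
On a no instance each run accepts with probability at most $s$ conditioned on
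any earlier outcomes, since soundness holds whatever state the prover starts in.
The number of accepting runs is then stochastically dominated by a binomial
variable with parameters $j$ and $s$.
Hoeffding's inequality bounds the error in both cases.
\end{proof}

\section{The quantum circuit distinguishability problem}
\label{sec:problem}

\begin{problem}[Quantum Circuit Distinguishability]
For constants $0\leq b<a\leq 2$, the promise problem $\QCD_{a,b}$ is the
following.
\medskip

\noindent
\begin{tabular}{@{}ll}
\textbf{Input:} & Mixed-state circuits $Q_0,Q_1$ with the same numbers of input
and output qubits.\\[1mm]
\textbf{Yes:} & $\dnorm{Q_0-Q_1}\geq a$.\\[1mm]
\textbf{No:} & $\dnorm{Q_0-Q_1}\leq b$.
\end{tabular}
\end{problem}

\begin{theorem}\label{thm:member}
$\QCD_{a,b}\in\QIP$ for all constants $0\leq b<a\leq 2$.
\end{theorem}

\begin{proto}[\cite{RW05}]\label{proto}
The prover sends an input for the circuits.
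The verifier applies $Q_i$ for a secret uniform bit $i$ and returns the output.
The prover sends a bit, and the verifier accepts if it equals $i$.
\end{proto}

\begin{proof}[Proof of Theorem~\ref{thm:member}]
By the Holevo--Helstrom theorem, the best probability of identifying one of two
equally likely states $\rho_0,\rho_1$ is $\frac12+\frac14\tnorm{\rho_0-\rho_1}$.
Optimizing over the prover's initial state and using Lemma~\ref{lem:diamond}(a),
we find that the protocol has $\omega=\frac12+\frac14\dnorm{Q_0-Q_1}$.
The gap between yes and no instances is a positive constant, so
Lemma~\ref{lem:repeat} applies.
\end{proof}

\section{QIP-hardness of distinguishing quantum circuits}
\label{sec:hardness}

\begin{theorem}\label{thm:main}
$\QCD_{2-\varepsilon,\varepsilon}$ is \QIP-complete under Karp reductions for
every constant $0<\varepsilon<1$.
Moreover, for each problem in \QIP{} there is a deterministic polynomial-time
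procedure that maps an instance $x$ and a parameter $1^n$ to circuits whose
diamond distance is at least $2-2^{-n}$ if $x$ is a yes instance, and at most
$2^{-n}$ if $x$ is a no instance.
\end{theorem}

\noindent
The condition $\varepsilon<1$ only ensures that the yes and no cases are
disjoint.
Completeness of $\QCD_{a,b}$ for all $0<b<a<2$ follows at once.

\subsection{Overview of proof}

Fix a verifier $V_0,\ldots,V_{r-1}$, with $r$ a power of two.
We close it into a loop of length $2r$ by letting it retrace its steps:
\[
(V_0,\ldots,V_{2r-1})=(V_0,\ldots,V_{r-1},V_{r-1}^\dagger,\ldots,V_0^\dagger).
\]
The loop has two checkpoints, $\Pi_0=\Pinit$ and $\Pi_r=\Pacc$, and we put
$\Pi_t=I$ at all other times.
Times are read modulo $2r$ and stored in a clock register $\mc C$.
One step of the loop is the contraction
\[
T=\sum_{t=0}^{2r-1}\ket{t+1}\bra{t}_{\mc C}\otimes V_t\Pi_t .
\]
To implement it, add a flag qubit $\mc F$ and let $W$ be the following unitary.
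When the clock reads $t$, it flips the flag on the kernel of $\Pi_t$, applies
$V_t$, and advances the clock.
Then $W$ has a polynomial-size circuit, and
$\bra{0}_{\mc F}W\ket{0}_{\mc F}=T$.

For $b\in\{0,1\}$, the circuit $Q_b$ takes $(\mc C,\mc V,\mc M)$ as input and
acts as follows.
\begin{enumerate}
\item Prepare a qubit $\mc B$ in the state $(\ket{0}+(-1)^b\ket{1})/\sqrt2$, and
the flag $\mc F$ in the state $\ket{0}$.
\item Apply $W$, controlled on $\mc B$.
\item Discard $(\mc F,\mc C,\mc V)$ and output $(\mc B,\mc M)$.
\end{enumerate}

The sign in the first step can be read only by making the two branches
interfere.
To do so one must cancel the step $T$ by acting on $\mc M$ and on one's own
memory, which are exactly the registers a prover controls.
We will see that this can be done almost perfectly when $\omega$ is near $1$,
and that it fails by an inverse-polynomial amount when $\omega$ is small.
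An XOR of many copies then widens the gap.

\subsection{Proof of Theorem~\ref{thm:main}}

We first compute the distance between the two circuits.

\begin{lemma}\label{lem:test}
$\dnorm{Q_0-Q_1}=2\sup\re\bra{\psi}UT\ket{\psi}$, where the supremum is over
spaces $\mc P$, unit vectors
$\ket{\psi}\in\mc C\otimes\mc V\otimes\mc M\otimes\mc P$, and unitaries $U$ on
$\mc M\otimes\mc P$.
\end{lemma}

\begin{proof}
On input $\ket{\psi}$, put $\ket{\alpha}=\ket{0}_{\mc F}\ket{\psi}$.
The state after step 2 of $Q_b$ is
$(\ket{0}\ket{\alpha}+(-1)^b\ket{1}W\ket{\alpha})/\sqrt2$.
Only the cross terms depend on $b$, so the two outputs differ by
\[
\ket{1}\bra{0}\otimes X+\ket{0}\bra{1}\otimes X^\dagger,
\qquad\text{where}\quad
X=\tr_{\mc F\mc C\mc V}\bigl(W\ket{\alpha}\bra{\alpha}\bigr)
 =\tr_{\mc C\mc V}\bigl(T\ket{\psi}\bra{\psi}\bigr).
\]
By~\eqref{eq:trace}, this difference has trace norm
$2\max_U\re\tr(UX)=2\max_U\re\bra{\psi}UT\ket{\psi}$.
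Now apply Lemma~\ref{lem:diamond}(a).
\end{proof}

The next lemma is the core of the proof.

\begin{lemma}\label{lem:loop}
$\displaystyle
2-\frac{1-\omega}{r}\;\leq\;\dnorm{Q_0-Q_1}\;\leq\;
2-\frac{(1-\sqrt{\omega})^2}{9r^2}$.
\end{lemma}

\begin{proof}
For the lower bound, take a prover who is accepted with probability $p$, and let
it retrace its steps as well:
\[
(P_0,\ldots,P_{2r-1})=(P_0,\ldots,P_{r-2},I,P_{r-2}^\dagger,\ldots,P_0^\dagger,I).
\]
Put $\ket{\psi_0}=\ket{0}_{\mc V}\ket{\phi}$ and
$\ket{\psi_{t+1}}=P_tV_t\ket{\psi_t}$.
The second half of the loop undoes the first, so
$\ket{\psi_{2r}}=\ket{\psi_0}$.
Add a second clock $\mc C'$ to the prover's register, and let
\[
\ket{\psi}=\frac{1}{\sqrt{2r}}\sum_t\ket{t}_{\mc C}\ket{t}_{\mc C'}\ket{\psi_t},
\qquad
U=\sum_t\ket{t+1}\bra{t}_{\mc C'}\otimes P_t .
\]
Then
\[
\bra{\psi}UT\ket{\psi}
=\frac{1}{2r}\sum_t\bra{\psi_{t+1}}P_tV_t\Pi_t\ket{\psi_t}
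=\frac{1}{2r}\sum_t\bra{\psi_t}\Pi_t\ket{\psi_t}
=1-\frac{1-p}{2r},
\]
because the term with $t=r$ equals $p$ and every other term equals $1$.
The bound follows from Lemma~\ref{lem:test}.

For the upper bound, take any $\ket{\psi}$ and $U$ as in Lemma~\ref{lem:test},
and write $A_t=UV_t\Pi_t$.
Since $U$ does not act on the clock,
\[
(UT)^{3r}=\sum_t\ket{t+3r}\bra{t}\otimes A_{t+3r-1}\cdots A_{t+1}A_t ,
\]
and the norm of this operator is the largest norm of one of the products.
Any $3r$ consecutive times modulo $2r$ include the run $0,1,\ldots,r$, so each
product contains the block $A_r\cdots A_0$, and its other factors are
contractions.
As $U$ commutes with $\Pacc$,
\[
\norm{A_r\cdots A_0}
=\norm{\Pacc\,V_{r-1}UV_{r-2}\cdots UV_0\,\Pinit}\leq\sqrt{\omega},
\]
by~\eqref{eq:accept} applied to the provers who play $U$ in every round.
Hence $\norm{(UT)^{3r}}\leq\sqrt\omega$, and
\[
1-\sqrt\omega
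\;\leq\;\norm{\ket{\psi}-(UT)^{3r}\ket{\psi}}
\;\leq\;3r\norm{\ket{\psi}-UT\ket{\psi}}
\;\leq\;3r\sqrt{2-2\re\bra{\psi}UT\ket{\psi}} .
\]
The second step is a telescoping sum, and the last two steps use
$\norm{UT}\leq1$.
Squaring and applying Lemma~\ref{lem:test} completes the proof.
\end{proof}

It remains to widen the gap.
Let $R_b$ be the circuit that chooses a uniform string $y\in\{0,1\}^k$ of parity
$b$, applies $Q_{y_1}\otimes\cdots\otimes Q_{y_k}$, and discards $y$.
Expanding the tensor power shows that $R_0-R_1=2^{1-k}(Q_0-Q_1)^{\otimes k}$, so
Lemma~\ref{lem:diamond}(b) gives
\begin{equation}\label{eq:xor}
\dnorm{R_0-R_1}=2\left(\tfrac12\dnorm{Q_0-Q_1}\right)^k .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Theorem~\ref{thm:member}, it is enough to prove the second statement, and we
may assume $n\geq5$.
Suppose the verifier for $x$ has $r_0$ rounds.
Repeat it $j$ times as in Lemma~\ref{lem:repeat}, and pad the number of rounds
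to a power of two $r\leq 2jr_0$.
The error $\delta=e^{-j/18}$ falls exponentially in $j$ while $r$ grows
linearly, so we can choose $j=O(n+\log r_0)$ such that
\[
72rn\delta\leq e^{-n}.
\]
In particular $\delta\leq1/4$.
Build $Q_0,Q_1$ from this verifier, and then $R_0,R_1$ with $k=72r^2n$.
Lemma~\ref{lem:loop} and~\eqref{eq:xor} give
\begin{align*}
\text{$x$ is a yes instance}&\ \Rightarrow\
\dnorm{R_0-R_1}\geq2\left(1-\frac{\delta}{2r}\right)^k
\geq2-\frac{k\delta}{r}\geq2-e^{-n},\\
\text{$x$ is a no instance}&\ \Rightarrow\
\dnorm{R_0-R_1}\leq2\left(1-\frac{1}{72r^2}\right)^k\leq2e^{-n}.
\end{align*}
Finally, rewrite each $R_b$ over the fixed gate set with error $e^{-n}$.
This changes the distance by at most $2e^{-n}$, and $4e^{-n}\leq2^{-n}$ for
$n\geq5$.
Every step takes time polynomial in $|x|$ and $n$.
\end{proof}

\section{Conclusion}
\label{sec:conclusion}

We have derived the \QIP-completeness of circuit distinguishability from the
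definition of \QIP{} by testing one step of a looped verifier.
Running Protocol~\ref{proto} on the resulting circuits gives every problem in
\QIP{} a three-message proof system with completeness $1-2^{-n}$ and soundness
$1/2+2^{-n}$.
Thus the collapse to three messages, which earlier proofs take as their starting
point, is here a corollary.

We end with two questions.
\begin{itemize}
\item
If the original system has perfect completeness and the gates of $R_0,R_1$ are
available exactly, then Lemma~\ref{lem:loop} gives distance exactly $2$ on yes
instances, the form of the problem used in~\cite{Ros08}.
Can the loop be modified to give this without first invoking the perfect
completeness transformation of~\cite{KW00}?
\item
Liu's collapse of \QIP{} to two messages~\cite{Liu26} passes through PSPACE and
arithmetization.
Can it be obtained directly from a looped verifier?
\end{itemize}

\begin{thebibliography}{99}

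\bibitem{AKN98}
D.~Aharonov, A.~Kitaev, and N.~Nisan.
Quantum circuits with mixed states.
In \emph{Proceedings of STOC}, pages 20--30, 1998.

\bibitem{GR26}
S.~Grewal and D.~Rudolph.
QMA has perfect completeness.
arXiv:2609.13032, 2026.

\bibitem{JJUW11}
R.~Jain, Z.~Ji, S.~Upadhyay, and J.~Watrous.
QIP = PSPACE.
\emph{Journal of the ACM}, 58(6), 2011.

\bibitem{Ji17}
Z.~Ji.
Compression of quantum multi-prover interactive proofs.
In \emph{Proceedings of STOC}, 2017.

\bibitem{KKMV09}
J.~Kempe, H.~Kobayashi, K.~Matsumoto, and T.~Vidick.
Using entanglement in quantum multi-prover interactive proofs.
\emph{Computational Complexity}, 18(2):273--307, 2009.

\bibitem{KSV02}
A.~Kitaev, A.~Shen, and M.~Vyalyi.
\emph{Classical and Quantum Computation}.
American Mathematical Society, 2002.

\bibitem{KW00}
A.~Kitaev and J.~Watrous.
Parallelization, amplification, and exponential time simulation of quantum
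interactive proof systems.
In \emph{Proceedings of STOC}, pages 608--617, 2000.

\bibitem{Liu26}
Y.~Liu.
Two messages suffice for quantum interactive proof systems.
arXiv:2611.31236, 2026.

\bibitem{RASW23}
S.~Rethinasamy, R.~Agarwal, K.~Sharma, and M.~M. Wilde.
Estimating distinguishability measures on quantum computers.
arXiv:2108.08406, 2021.

\bibitem{Ros08}
B.~Rosgen.
Distinguishing short quantum computations.
In \emph{Proceedings of STACS}, pages 597--608, 2008.

\bibitem{Ros09}
B.~Rosgen.
\emph{Computational Distinguishability of Quantum Channels}.
PhD thesis, University of Waterloo, 2009. arXiv:0909.3930.

\bibitem{RW05}
B.~Rosgen and J.~Watrous.
On the hardness of distinguishing mixed-state quantum computations.
In \emph{Proceedings of CCC}, 2005. arXiv:cs/0407056.

\bibitem{SV03}
A.~Sahai and S.~Vadhan.
A complete problem for statistical zero knowledge.
\emph{Journal of the ACM}, 50(2):196--249, 2003.

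\bibitem{VW16}
T.~Vidick and J.~Watrous.
Quantum proofs.
\emph{Foundations and Trends in Theoretical Computer Science},
11(1--2):1--215, 2016.

\end{thebibliography}
\end{document}
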